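\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Spec}{{\rm Spec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\Re}{\operatorname{Re}}
\title{The Spectral Radius of a Randomly Perturbed Jordan Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
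\begin{document}

\begin{abstract}
We add to the $N\times N$ Jordan matrix a multiple $\del$ of a matrix
with independent complex entries, and find the limit law of the
spectral radius for every size of $\del$. Unless $\del$ is
exponentially small the law is Gumbel's, and it is universal for
entries with three moments. For gaussian entries we deduce the sharp
form of the Davies--Hager estimate on the number of eigenvalues further
inside. Their factor $4\log N$ becomes $\frac12\log\log N$, and among
perturbations of vanishing norm a factor of order $\log N$ suffices
precisely when $\del=O(\sqrt{\log N}/N)$.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a large Jordan matrix is a single point, yet a very
slight random perturbation sends almost all of the eigenvalues to the
vicinity of a circle. In this paper we find the limit law of the
outermost eigenvalue modulus, for perturbations of every size. We also
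find how closely the other eigenvalues follow it.

Let $J$ be the $N\times N$ matrix with $J_{i,i+1}=1$ and all other
entries zero. Let $\del=\del_N>0$, and let $\rho$ be the spectral
radius of $M=J+\del X$. The entries of $X$ are independent copies of a
fixed complex random variable, with
\begin{equation}\label{mom}
\E X_{11}=\E X_{11}^2=0,\qquad \E|X_{11}|^2=1,\qquad
\E|X_{11}|^3<\infty .
\end{equation}
The pseudospectrum $\{z:\|(z-J)^{-1}\|>\eta^{-1}\}$ is a disc, and it
contains $\Spec(M)$ if $\eta>\del\|X\|$; see \cite{TE}. Davies and
Hager \cite{DH} combined this with Jensen's formula. In our
normalization their theorem states that if $X$ is gaussian and
$\del\le N^{-5}$, then with high probability
\begin{equation}\label{DH}
\Spec(M)\subseteq D(0,R),\qquad
\#\big(\Spec(M)\cap D(0,Re^{-\sig})\big)\le A/\sig
\end{equation}
for $\sig>0$, where $R=(N^3\del)^{1/N}$, $A=4\log N$ and $D(0,R)$ is
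the closed disc.

Much has been learnt since then; see the survey \cite{Ba}. For
$\del=N^{-\gamma}$ with $\gamma>1/2$ the eigenvalues equidistribute on
the unit circle \cite{GWZ}, and those at a fixed distance from it
converge to the zeros of a random analytic function \cite{BZ}. Their
mean density in the interior was computed for $\del\ll N^{-3}$ in
\cite{SV}. For $\del$ of order $N^{-1/2}$ the circle thickens
\cite{Kh}, and the outliers are described in \cite{BCC}. The closest
result to ours is due to Basak, Vogel and Zeitouni \cite{BVZ}. For
$\gamma>1$ they separate the spectrum from the unit circle by
$c\log N/N$, for any $c<\gamma-1$, and show that most eigenvalues are
at a distance of this order. For $X$ alone the spectral radius has
Gumbel fluctuations, by Rider \cite{Ri} in the gaussian case and
Cipolloni, Erd\H os and Xu \cite{CEX} in general. We know of no earlier
limit law for the spectral radius of $J+\del X$.

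We determine the best values of both $R$ and $A$ in \eqref{DH}.
Theorem~\ref{main} gives the limit law of $\rho$ for all $\del$. One
consequence is that the spectrum leaves the unit disc at
$\del=\pi/(2N\sqrt{\log N})$. Theorem~\ref{count} gives the order of
the best $A$ when $\del$ is $o(N^{-1/2})$ and not exponentially small,
and its exact asymptotics when $\del=o(\sqrt{\log N}/N)$. This second
theorem is proved only for gaussian entries.

Section~\ref{gauss} states the results and treats gaussian
perturbations that are not too small. It starts, as Maltsev and Osman
\cite{MO} do for bulk statistics, from the partial Schur decomposition
of \cite{EKS} and a duality formula \cite{Gr,LZ}; see also \cite{Fy}.
For smaller perturbations the outermost eigenvalues may come in
clusters, and Section~\ref{small} studies them through a random
polynomial, as in \cite{DH}. Section~\ref{general} removes the gaussian
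assumption, and Section~\ref{inner} counts the inner eigenvalues.

\section{Random perturbations}\label{gauss}

Throughout we put
\[
L=\log N,\qquad \kap=N\del,\qquad t=N\del^2,\qquad R_0=\sqrt{1+t}.
\]
Limits are taken as $N\to\infty$, and we pass freely to subsequences.
The positive constants $c,C$ may change from line to line, and $O_P(1)$
denotes a tight sequence. The trace and Hilbert--Schmidt norms are
$\|\cdot\|_1$ and $\|\cdot\|_2$. The matrix $G$ and the vector $w$ have
independent standard complex gaussian entries. Let
\[
S(z)=\del(z-J)^{-1}=\del\sum_{k=1}^Nz^{-k}J^{k-1}.
\]
Then $S(re^{i\theta})$ is conjugate to $e^{-i\theta}S(r)$ by a diagonal
unitary matrix. We write $x=N\log r$, and denote the singular values of
$S=S(r)$ by $\sig_j=\del h_j^{-1/2}$, in decreasing order. Since $S$
has non-negative entries, there are non-negative unit vectors $a,b$
with $Sb=\sig_1a$.

\begin{lemma}\label{jordan}
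Let $r\ge1/2$ and $d_j=1+r^2-2r\cos\frac{j\pi}{N+1}$.

{\rm(a)} We have $h_j-h_1\ge cj^2/N^2$ for $j\ge2$. If $r\ge1$ then
$d_{j-1}\le h_j\le d_j$ for all $j$. If $r=1$ then
$h_j=4\sin^2\frac{(2j-1)\pi}{4N+2}$.

{\rm(b)} We have $\|Sa\|\le\kap/r$. The numbers
$\pi_k=\sig_1^{-1}\del r^{-k}a^*J^{k-1}b\ge0$, $1\le k\le N$, satisfy
$\sum\pi_k=1$ and $a^*Sa=(\del/r)\sum k\pi_k$.

{\rm(c)} If $x$ is bounded above, then $\sig_2\le(1-c)\sig_1$ and
\[
\sig_1\asymp\|S\|_2\asymp\frac{\kap e^{-x}}{1+|x|},\qquad
\pi_k\le \frac{C(1+|x|)r^{N-k}}N,\qquad a^*Sa\asymp\kap .
\]
\end{lemma}

\begin{proof}
The $h_j$ are the eigenvalues of
\[
1+r^2-r(J+J^*)-e_1e_1^*=(r-1)^2+r(1-J)^*(1-J)+(r-1)e_1e_1^* .
\]
The case $r=1$ is the classical second difference matrix with mixed
boundary conditions. The first form gives $h_j\le d_j\le h_{j+1}$. The
second bounds $h_j$ by $(r-1)^2+4r\sin^2\frac{(2j-1)\pi}{4N+2}$, from
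above if $r\le1$ and from below if $r\ge1$. This proves (a).

Since $(r-J)a\ge0$ entrywise, we have $Sa\le(\kap/r)a$. The rest of (b)
follows from $a^*Sb=\sig_1$ and $a^*S^2b=\sig_1a^*Sa$.

In (c) the upper bound on $\|S\|_2$ is a direct summation, and the
lower bound on $\sig_1$ comes from the top right block of side
$cN/(1+|x|)$. The bounds on $\sig_2$ and $\pi_k$ follow, and the latter
gives $\sum_{k\le cN}\pi_k\le1/2$.
\end{proof}

For any matrix $S$ with $0<\|S\|_2<1$ we put
\begin{equation}\label{defs}
\eps=1-\|S\|_2^2,\qquad P=\Pb[\|Sw\|>1],\qquad
I=\max_{0\le s<\|S\|^{-2}}\{s+\log\det(1-sSS^*)\},
\end{equation}
and let $s$ be the maximizer. For $S=S(r)$ these are functions of $r$,
and we put
\[
\Lambda(r)=\frac{rI'(r)P(r)}{2s(r)\eps(r)} .
\]
Let $\cG$ have the Gumbel law, $\Pb[\cG\le y]=\exp(-e^{-y})$.

\begin{theorem}\label{main}
Assume \eqref{mom}. The following limits hold in distribution.

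{\rm(i)} If $N\del\ge L^{-2}$ and $r_N$ is the largest solution of
$\Lambda(r)=1$, then
\[
I'(r_N)(\rho-r_N)\to\cG .
\]

{\rm(ii)} In particular, if $N\del/\sqrt L\to\infty$, put
$\del_*=\del\sqrt{\frac{2+t}{2+2t}}$ and
$\Gamma=\log\frac{R_0}{\del_*}-\log\log\frac{R_0}{\del_*}
-\log(4\sqrt\pi)$. Then
\[
2\sqrt\Gamma\,\Big(\frac{\rho-\sqrt{1+N\del^2}}{\del_*}
-\sqrt\Gamma\Big)\to\cG .
\]

{\rm(iii)} If $N\del\le L^{-2}$ and $\del^{1/N}\to1$, put
\[
D=\log\frac1{N\del},\qquad
\Gamma=\log\Big(N\erf\frac{\pi\sqrt{\log(N/D)}}{\sqrt2\,D}\Big),
\]
and let $r_N$ be the smaller positive solution of
$(1-r^2)r^N=\del\sqrt\Gamma$. Then
\[
2N\Gamma(\rho-r_N)\to\cG .
\]

{\rm(iv)} If $\del^{1/N}\to\gamma\in[0,1)$ then, with independent
copies $X'_{ij}$ of $X_{11}$,
\[
\rho^N/\del\to\max_{|z|=\gamma}\Big|\sum_{i,j\ge0}X'_{ij}z^{i+j}\Big| .
\]
\end{theorem}

Every sequence $\del_N$ has a subsequence covered by (i), (iii) or
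(iv). As $t\to\infty$, (ii) reduces to Rider's formula. The error
function in (iii) measures the clustering, which sets in when $D$
reaches the order $\sqrt L$.

\begin{corollary}\label{stab}
Assume \eqref{mom}. Then $\Pb[\rho<1]\to1$ if
$\limsup N\del\sqrt{\log N}<\pi/2$, and $\Pb[\rho>1]\to1$ if
$\liminf N\del\sqrt{\log N}>\pi/2$.
\end{corollary}

Let $\cN(r)$ be the number of eigenvalues of $M$ in $D(0,r)$. The least
$A$ for which \eqref{DH} holds with some $R$ and all $\sig$ is
\[
A_N=\sup_{\sig>0}\sig\,\cN(\rho e^{-\sig}).
\]

\begin{theorem}\label{count}
Let $X$ be gaussian, $\del^{1/N}\to1$ and $N\del^2\to0$. Put
\[
B_N=\frac12\log\log\frac N{\log(1/\del)}+N\del\sqrt{\log N}.
\]
Then with probability tending to one
\[
c(B_N+N^2\del^2)\le A_N\le C(B_N+N^2\del^2).
\]
If $N\del=o(\sqrt{\log N})$ then $A_N/B_N\to1$ in probability.
\end{theorem}

For example, $A_N\sim\frac12\log\log N$ if $\del=N^{-\gamma}$ with
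$\gamma>1$.

\subsection{A conditioned gaussian vector}

Let $S$ be any matrix as in \eqref{defs}, with singular values
$\sig_j$. Put
\[
U=(1-sS^*S)^{-1},\qquad V=SUS^*,\qquad \nu=\|V\|_2 .
\]
The eigenvalues of $V$ are $\mu_j=\sig_j^2/(1-s\sig_j^2)$, and the
equation for $s$ is $\tr V=1$. Let $\varphi$ be the density of
$Y=\|Sw\|^2$ at $1$. We write $\Pb_S$ and $\E_S$ for the law of $w$
given $Y=1$, and put $v=Sw$.

\begin{lemma}\label{cond}
Suppose that $I\ge1$.

{\rm(a)} We have $I\le s\eps\le2I$, $\eps\le s\sig_1^2<1$ and
$\sqrt I\le s\nu\le CI$. In particular $2I\ge\eps^2/\sig_1^2$. If
$\eps\to1$ then $s\sim I\sim\sig_1^{-2}$.

{\rm(b)} We have $ce^{-I}/\nu\le\varphi\le e^{-I}/\nu\le
e^{-I}/\sig_1^2$ and $P=(1+O(I^{-1/2}))\varphi/s$. The density of $Y$
is at most $C\varphi$ on $[1-1/s,1]$.

{\rm(c)} For any matrix $K$ and $y>0$, outside an event of
$\Pb_S$-probability $Ce^{-cy}$,
\[
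|w^*Kw-\tr KU|\le y\|U^{1/2}KU^{1/2}\|_2,\qquad
|w^*Kw-\tr K|\le yI\|K\|_2 .
\]

{\rm(d)} If $SS^*$ changes by $o(\eps/I^3)$ in trace norm, then $\eps$,
$e^{-I}$ and $\varphi$ change by factors $1+o(1)$.
\end{lemma}

\begin{proof}
With $y_j=s\mu_j$ we have
\begin{equation}\label{Isum}
I=\sum\big(y_j-\log(1+y_j)\big),\qquad
s\eps=\sum\frac{y_j^2}{1+y_j},\qquad s^2\nu^2=\sum y_j^2 .
\end{equation}
Termwise comparison gives the first and third statements of (a), and
the second follows from $1=\tr V\le(1-\eps)/(1-s\sig_1^2)$. For the
last, use the trial value $(1-\sqrt{1-\eps})\sig_1^{-2}$ in
\eqref{defs}.

Tilting by $e^{sY}$ gives $w$ the covariance $U$ and does not change
$\Pb_S$. Under the tilted law $Y$ is a sum of independent exponential
variables with means $\mu_j$. Its density $g$ is therefore log-concave,
with mean $1$ and variance $\nu^2$. Any such density is at most
$1/\nu$, is at least $c/\nu$ on $[1-c\nu,1+c\nu]$, and gives mass at
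least $1/e$ to $[1,\infty)$; see \cite[Section 5]{LV}. By concavity of
$\log g$ it follows that
\begin{equation}\label{lip}
|g(1+y)/g(1)-1|\le C|y|/\nu\quad\text{for all }y.
\end{equation}
The original density of $Y$ at $1+y$ is $e^{-I-sy}g(1+y)$, and (b)
follows.

In (c) we may take $K$ hermitian with $\|U^{1/2}KU^{1/2}\|_2=1/2$. A
further tilt by $e^{w^*Kw}$ has normalizing constant at most
$Ce^{\tr KU}$ and leaves a covariance at least $2U/3$. The density of
$Y$ is then at most $3/(2\nu)\le Cg(1)$. Hence
$\E_Se^{w^*Kw}\le Ce^{\tr KU}$, and likewise for $-K$. This gives the
first bound. The second follows because $\|U-1\|_2=s\nu\le CI$.

The $j$th exponential summand has conditional mean
$\mu_j\E g(1-\mu_jE)/g(1)$, where $E$ is a standard exponential
variable. By \eqref{lip} this is $\mu_j+O(\mu_j^2/\nu)$. Therefore
\[
\frac{\partial\log\varphi}{\partial\sig_j^2}
=\frac{\mu_j-\sig_j^2+O(\mu_j^2/\nu)}{\sig_j^4}=O(I^3/\eps),\qquad
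\frac{\partial I}{\partial\sig_j^2}=-s(1+y_j)=O(I^2/\eps).
\]
The change of $(\sig_j^2)$ in $\ell^1$ is at most that of $SS^*$ in
trace norm, so (d) follows by integrating along a segment.
\end{proof}

\subsection{The edge of the spectrum}

We return to $S=S(r)$ and put $m=\tr SV>0$. Since $S'=-S^2/\del$,
\begin{equation}\label{deriv}
I'=2sm/\del,\qquad P'=-(2\varphi/\del)\,\E_S\Re v^*Sv .
\end{equation}
Let $\cR$ be the interval of $r$ on which $L/4\le I\le6L$, and let
$\tilde\kap=\kap/R_0\asymp\min(\kap,\sqrt N)$.

\begin{lemma}\label{edge}
Let $\del\ge N^{-2}$. Uniformly on $\cR$ we have $r\sim R_0$ and
\begin{gather}
\eps\asymp\min(1,\sqrt L/\tilde\kap),\qquad
\sig_1\asymp\eps/\sqrt L,\qquad m\asymp\min(\kap,\sig_1),\notag\\
\|V^{1/2}(S-m)V^{1/2}\|_2\le CL^{-1/8}m.\label{conc}
\end{gather}
The quantities $s,m,\eps$ change by factors $1+o(1)$ when $I$ changes
by $o(L)$. If $\kap\le L^{1/4}$ then $I\sim\sig_1^{-2}$. If
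$\kap\ge L^{1/4}$ and $r=R_0+\del_*y$ then $I\sim y^2$, with $y>0$.
\end{lemma}

\begin{proof}
Suppose first that $\kap\le L^{1/4}$. On $\cR$ we have
$\sig_1^2<1/s\le4/L$. In particular $\del r^{-N}\le1$, so $x\ge-2L$.
Lemma~\ref{jordan}(a) gives
\begin{equation}\label{rest}
\|S\|_2^2\le\sig_1^2+C\kap\sig_1,\qquad
\sum_{j\ge2}\mu_j\le\sum_{j\ge2}\frac{\del^2}{h_j-h_1}\le C\kap^2 .
\end{equation}
Hence $\eps=1-O(L^{-1/4})$, $s\sim I\sim\sig_1^{-2}$ and
$N^2h_1\asymp\kap^2L$, and so $r\to1$.

If $\kap\ge L^{-1/4}$ it follows that $r>1$ and
$m_0:=\del/(r-1)=\sig_1(1+O(L^{-1/2}))$. Since $S+S^*\ge2SS^*/m_0$ and
$\tr VSS^*=\eps/s\ge\eps\sig_1^2$,
\[
\|V^{1/2}(S-m_0)\|_2^2\le m_0^2-\eps\sig_1^2\le CL^{-1/4}m_0^2 .
\]
As $\tr V=1$, this gives \eqref{conc} and $m\sim\sig_1$.

If $\kap\le L^{-1/4}$ take $m_0=a^*Sa$. The same operator inequality
gives $m_0\sim\sig_1$ if $x\to\infty$, and Lemma~\ref{jordan}(c) gives
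$m_0\asymp\kap$ if $x$ is bounded above. Thus
$m_0\asymp\min(\kap,\sig_1)$. By \eqref{rest}, both $|m-m_0|$ and
$\|V^{1/2}(S-m_0)V^{1/2}\|_2$ are at most
$C\kap\sig_1\le CL^{-1/4}m_0$. It remains to see that $m_0$ varies
slowly when $x$ is bounded above. Then
$-\partial_x\log\sig_1=rm_0/\kap\asymp1$, so a change $o(L)$ in $I$
changes $x$ by $o(1)$. The entries of $S$ change by factors $1+o(1)$.
By the gap between $\sig_1$ and $\sig_2$ the vectors $a,b$ change by
$o(1)$. Hence $(\pi_k)$ changes by $o(1)$ in $\ell^1$, and $m_0$ by
$o(\kap)$.

Now let $\kap\ge L^{1/4}$ and $r=R_0+\del_*y$ with
$1\le y\le3\sqrt L$. For $0\le u<(r-1)^2$ put
$\Delta=((1+r^2-u)^2-4r^2)^{1/2}$. Lemma~\ref{jordan}(a) lets us
compare sums of monotone functions of $h_j$ with integrals, the error
being of the order of the value at $d_0$. If $\Delta\ge t/2$ this gives
\[
\sum_j\frac{\del^2}{h_j-u}=\frac t\Delta+O(\tilde\kap^{-2}),\qquad
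\frac{\del^2}{h_1-u}\le C\tilde\kap^{-2}.
\]
Taking $u=0$ we find $\eps$. At $u=s\del^2$ the sum is $1$, so there
$\Delta=t(1+O(\tilde\kap^{-2}))$. Thus
\[
\eps\sim\frac{r^2-R_0^2}{r^2-1},\qquad
s\sim\frac{(r^2-R_0^2)(r^2-1+t)}{2(2+t)\del^2},\qquad
\sig_1\sim\frac\del{r-1},\qquad \nu^2\le\mu_1\le C\tilde\kap^{-2}.
\]
From $JJ^*=1-e_Ne_N^*$ one obtains
$r\del(S+S^*)=\del^2+(r^2-1)SS^*+Se_Ne_N^*S^*$. Taking the trace
against $V$, the last term contributes at most $\mu_1\del^2/(r^2-1)$,
and so
\[
m\sim\frac{2\del R_0}{r^2-1+t},\qquad I'\sim\frac{2y}{\del_*}.
\]
At $y=1$ we have $I\le s\eps=O(1)$, so $I\sim y^2$ for large $y$, and
our range of $y$ contains $\cR$. All the claims follow from these
formulae, the left side of \eqref{conc} being at most $2\sig_1\nu$.
\end{proof}

\subsection{Products of characteristic polynomials}

\begin{lemma}\label{dual}
Fix $k$. Let $A$ be a square matrix, $B_j=\zeta_j-A$ and
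$T_j=B_j^{-1}$ for $1\le j\le k$. Put $a_{ij}=1-\tr T_i^*T_j$, and
suppose that $a_{jj}\ge\eps>0$ for all $j$.

{\rm(a)} If $A_v$ is the compression of $A$ to $v^\perp$, where
$\|v\|=1$, then
\[
\E\prod_j|\det(\zeta_j-A_v-G)|^2\le
\eps^{-k^2}\prod_j|\det B_j|^2\|T_jv\|^2 .
\]

{\rm(b)} If $\eta=\max_j\|T_j\|/\eps\to0$ then, uniformly in everything
else,
\[
\Phi(T_1,\dots,T_k):=\E\prod_j|\det(1-T_jG)|^2\sim
\prod_{i,j}a_{ij}^{-1}.
\]
\end{lemma}

\begin{proof}
Let $B=\bigoplus B_j$ and $T=B^{-1}$, and let $Q$ be a $k\times k$
standard complex gaussian matrix acting on the block index. The duality
formula of \cite[Section 4.2]{Gr}, see also \cite{LZ}, states that for
any $A$ and $\zeta_j$
\[
\E\prod_j|\det(B_j-G)|^2=
\E\det\begin{pmatrix}B&-Q\\Q^*&B^*\end{pmatrix}.
\]
By Fischer's inequality the squared modulus of the last determinant is
at most
$\prod_j\det(B_jB_j^*+(QQ^*)_{jj})\det(B_jB_j^*+(Q^*Q)_{jj})$.
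Moreover $\det(B_jB_j^*+y)\le|\det B_j|^2e^{(1-\eps)y}$. Compressing
$B_j$ multiplies $\det(B_jB_j^*+y)$ by at most
$v^*(B_jB_j^*+y)^{-1}v\le\|T_jv\|^2$. This proves (a).

We also see that $\Phi=\E\det(1+Z)$, where $Z=(QT)^*(TQ)$, and that
$|\det(1+Z)|\le e^{(1-\eps)\|Q\|_2^2}$. Insert a smooth function $\chi$
of $\eta\eps\|Q\|_2$ that equals $1$ below $1/8$ and $0$ above $1/4$.
This changes $\Phi$ by at most
$(2/\eps)^{k^2}e^{-c/(\eta^2\eps)}\to0$, which is harmless because
$|a_{ij}|\le2$. Put
\[
b_{ij}=\Re a_{ij}=\tfrac12(a_{ii}+a_{jj}+\|T_i-T_j\|_2^2),\qquad
Q'_{ij}=b_{ij}^{1/2}Q_{ij},
\]
and $H=\log\det(1+Z)-\tr Z$. Write $Z=Z_1+iZ_2$ with $Z_1,Z_2$
hermitian. On the support of $\chi$ we have
$|\det(1+Z)|\le\det(1+Z_1)e^{2\|Z_2\|_2^2}$, whence
\[
\Re H\le2\|Z_2\|_2^2\le2\|QT\|^2\|TQ-QT\|_2^2\le\tfrac14\|Q'\|_2^2 .
\]
Also $|H|\le\|Z\|_2^2\le C\eta^2\|Q'\|_2^4$. Cauchy's estimates, with
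$Q$ and $Q^*$ as independent variables, bound each derivative of $H$ in
$Q'$ by $C\eta^2(1+\|Q'\|_2)^4$. It follows that
$F=\chi e^{H-\|Q'\|_2^2/2}$ tends to $F_0=e^{-\|Q'\|_2^2/2}$ in every
Sobolev norm, so $\hat F\to\hat F_0$ in the mean. The cut-off integral
is
\[
\prod_{i,j}(\pi b_{ij})^{-1}\int
e^{-\sum\gamma_{ij}|Q'_{ij}|^2}F(Q')\,dQ',\qquad
\gamma_{ij}=\frac{a_{ji}}{b_{ij}}-\frac12 .
\]
The Fourier transform of the exponential is bounded by
$C\prod|\gamma_{ij}|^{-1}$, and $b_{ij}|\gamma_{ij}|\ge|a_{ij}|/2$.
Hence we may replace $F$ by $F_0$ with error $o(\prod|a_{ij}|^{-1})$,
and this gives (b).
\end{proof}

\subsection{Counting the outer eigenvalues}

In the rest of this section $X=G$. We work with the eigenvalues
$\zeta=z/\del$ of $A+G$, where $A=J/\del$. Functions of $r$ are
evaluated at $r=\del|\zeta|$. Put $\varrho=\varphi m^2/(\pi\eps)$.

\begin{proposition}\label{poisson}
Let $\kap\ge L^{-2}$. The mean density of eigenvalues of $A+G$ is
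$(1+o(1))\varrho$, uniformly for $r\in\cR$. Let $\Omega$ be an annulus
about $0$ on which $r\in\cR$ and $I$ varies by $O(1)$. If
$\int_\Omega\varrho\to\lam<\infty$, then the number $W$ of eigenvalues
in $\Omega$ is asymptotically Poisson with mean $\lam$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Schur decomposition.}
Given distinct eigenvalues $\zeta_1,\dots,\zeta_k$, let $v_j$ be a unit
eigenvector for $\zeta_j$ of the compression of $A+G$ to
$\{v_1,\dots,v_{j-1}\}^\perp$. Let $A_j$ be the compression of $A$ to
$\{v_1,\dots,v_j\}^\perp$. By \cite[Section 4]{MO}, after integrating
out the gaussian entries above the diagonal, the mean counting measure
of $(\zeta_j,v_j)_{j\le k}$ is
\begin{equation}\label{schur}
\prod_{i>j}|\zeta_i-\zeta_j|^2\;
\E\prod_j|\det(\zeta_j-A_k-G)|^2\;
\prod_je^{-\|(\zeta_j-A_{j-1})v_j\|^2}\,d\omega(v_j)\,
\frac{d^2\zeta_j}\pi .
\end{equation}
Here $\omega$ is the uniform measure of mass $1/(n-1)!$ on the unit
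sphere of the relevant $\C^n$.

Let $S^i(\zeta)=(\zeta-A_i)^{-1}$, extended by zero, and put
$S^i_j=S^i(\zeta_j)$ and $m_{ij}=v_i^*S_j^{i-1}v_i$. If
$T=S^{i-1}(\zeta)$ and $v=v_i=S_i^{i-1}w$, then
$\det(\zeta-A_i)=v^*Tv\,\det(\zeta-A_{i-1})$ and
\begin{equation}\label{update}
S^i(\zeta)=T-\frac{Tvv^*T}{v^*Tv},\qquad (\zeta-\zeta_i)Tv=v-Tw .
\end{equation}
The $j$th measure on the sphere in \eqref{schur} has mass
$|\det(\zeta_j-A_{j-1})|^{-2}\varphi(S_j^{j-1})$. After normalization
it is the law of $S_j^{j-1}w_j$ under $\Pb_{S_j^{j-1}}$. With respect
to these successive laws and $\prod d^2\zeta_j$, the density of
\eqref{schur} is
\begin{equation}\label{weight}
\Pi_k\,\Phi(S_1^k,\dots,S_k^k),\qquad
\Pi_k=\prod_j\frac{\varphi(S_j^{j-1})|m_{jj}|^2}\pi
\prod_{i>j}|(\zeta_j-\zeta_i)m_{ij}|^2 .
\end{equation}
If $\eps(S_j^{k-1})\ge c\eps$ for all $j$, Lemma~\ref{dual}(a) and
\eqref{update} bound this density by
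\begin{equation}\label{last}
C\eps^{-k^2}\,\Pi_{k-1}\,\varphi(S_k^{k-1})\|S_k^{k-1}v_k\|^2
\prod_{j<k}(1+\|S_j^{k-1}w_k\|)^2 .
\end{equation}
By Lemma~\ref{cond}(c), each moment of the last product is bounded by a
constant times a power of $I(S_k^{k-1})$. For $k=1$ we see that for any
$\del$, wherever $I\ge1$, the mean density is at most
\begin{equation}\label{one}
\eps^{-1}\varphi\,\E_S\|Sv\|^2\le e^{-I}/\eps .
\end{equation}

We shall call certain choices of $(\zeta_i,v_i)$ with
$\zeta_i\in\Omega$ \emph{good}, given that the earlier choices are
good. Let $W_k$ count the ordered $k$-tuples of eigenvalues in $\Omega$
whose choices are all good. Let $W_k'$ count those whose first $k-1$
choices are good and whose last is not. We claim that
\begin{equation}\label{claim}
\E W_k\to\lam^k,\qquad \E W_k'\to0 .
\end{equation}
Call a quantity \emph{negligible} if it is $O(L^{-C})$ for every $C$.
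By Lemma~\ref{edge} we may assume either that $\eps$ is negligible or
that $\kap\le L^C$. Compressions do not increase the norm, so if
$x\ge1$ on $\Omega$ then for all choices of the $v_j$
\begin{equation}\label{easy}
\|S^i(\zeta)\|\le\del/(r-1)\le C\eps/\sqrt L .
\end{equation}

\emph{Step 2: $\eps$ is negligible.}
Here \eqref{easy} applies. Since $S^i_j-S_j^0$ has rank at most $k$,
each product $(S^i_j)^*S^i_l$ is within $O(\eps^2)$ of
$(S^0_j)^*S^0_l$ in trace norm. Put $a_{ij}=1-\tr(S_i^0)^*S_j^0$, so
that $|a_{ij}|\ge c\eps$. Lemmas~\ref{cond}(d) and~\ref{dual}(b) give
$\varphi(S_j^{j-1})\sim\varphi(S_j^0)$ and $\Phi\sim\prod a_{ij}^{-1}$.
Call the $i$th choice good if
\[
\big||m_{ii}|-m\big|\le L^4\eps^2,\qquad
|(\zeta_j-\zeta_i)m_{ij}-a_{ij}|\le L^4\eps\quad(j<i).
\]
Both conditions concern quadratic forms in $w_i$, by \eqref{update},
and $m=\tr S^*S^2+O(L\eps^2)$. By Lemma~\ref{cond}(c) they fail with
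probability at most $Ce^{-cL^2}$. All other factors in \eqref{last},
and the area of $\Omega$, are polynomially bounded, so $\E W_k'\to0$.

For good choices \eqref{weight} equals
\[
(1+o(1))\prod_j\varrho(\zeta_j)
\prod_{i>j}\big|1+O(L^4\eps/|a_{ij}|)\big|^2 .
\]
For fixed moduli, $1-a_{ij}$ is a polynomial in $e^{i\theta}$ without
constant term and of modulus less than $1$, where
$\theta=\arg(\zeta_i/\zeta_j)$. The average over $\theta$ of
$|a_{ij}|^{-1/2}\le\sqrt2\Re a_{ij}^{-1/2}$ is therefore at most
$\sqrt2$. Hence the bounded quantity $\eps/|a_{ij}|$ has average
$O(\sqrt\eps)$, which is negligible. This proves \eqref{claim}.

\emph{Step 3: $L^{-2}\le\kap\le L^C$.}
Now $\eps,s,m,\sig_1$ lie between two powers of $L$, and
$-C\log L\le x\le L^C$ by Lemmas~\ref{jordan} and~\ref{edge}. The
entries of $S(z')^*S(z)$ are geometric sums of ratio $\bar z'z$, with
terms at most $\del^2L^C$. Thus on $\Omega$
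\begin{equation}\label{orth}
\|S^0(\zeta')^*S^0(\zeta)\|_2+|\tr S^0(\zeta')^*S^0(\zeta)|
\le\frac{L^C}{1+|\zeta-\zeta'|}.
\end{equation}
Let $\ell=e^{\sqrt L}$. We call the $i$th choice good if $\zeta_i$ is
at distance at least $\ell$ from the earlier points,
$||m_{ii}|-m|\le L^{-1/16}m$, $(\zeta_j-\zeta_i)m_{ij}=1+O(L^C/\ell)$
for $j<i$, and the following holds with constants depending on $i$.
\begin{quote}
For every $\zeta\in\Omega$ we have $S^i(\zeta)=S^0(\zeta)(1+F)$, where
$F$ has rank at most $i$ and norm at most $L^C$. The norm of
$S^i(\zeta)-S^0(\zeta)$ is at most $C\eps L^{-1/3}$, and is at most
$L^C/\ell$ if $|\zeta-\zeta_j|\ge\ell/2$ for all $j\le i$.
\end{quote}
We show that if the earlier choices are good and $\zeta_i$ satisfies
the distance condition, then the $i$th choice is good except with
negligible probability.

Write $T=T(\zeta)=S^{i-1}(\zeta)$, $T_i=T(\zeta_i)$, $v=T_iw$ and
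$d=1+|\zeta-\zeta_i|$. The difference $T_i-S_i^0$ is negligible in
trace norm. So are the resulting changes in $s$ and $V$, because
$\|U\|\le CL$ and $\partial_s\tr V=\nu^2\ge L^{-C}$. The condition on
$m_{ii}$ now follows from \eqref{conc} and Lemma~\ref{cond}(c).

By the induction hypothesis \eqref{orth} holds for $T$.
Lemma~\ref{cond}(c), applied on a net of $N^C$ points and extended by
the resolvent identity, gives
\[
\|T^*v\|+|v^*Tw|\le L^C/d,\qquad \|Tw\|\le L^C\qquad(\zeta\in\Omega),
\]
except with probability $e^{-cL^2}$. If $d\ge L^{C_1}$ with $C_1$
large, \eqref{update} yields $(\zeta-\zeta_i)v^*Tv=1+O(L^C/d)$. It
follows that $\|T^*v\|/|v^*Tv|\le L^C$ and
$\|S^i(\zeta)-T\|\le L^C/d$, as required.

If $d\le L^{C_1}$ then $T-S^0(\zeta)$ is negligible, and it suffices to
prove
\begin{equation}\label{near}
|v^*Tv|\ge L^{-C},\qquad \|S^i(\zeta)-T\|\le\eps L^{-1/3}.
\end{equation}
Suppose that $x\ge1$ on $\Omega$. The second bound follows from
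\eqref{easy}. The first follows from
$|v^*Tv|\ge(|\zeta|-\|A\|)\|Tv\|^2\ge\|Tv\|^2/\kap$ and
$d\|Tv\|\ge\|T_iv\|\ge|m_{ii}|$.

Otherwise $x<1$ somewhere on $\Omega$. Then $\eps\to1$,
$\kap\le C\sig_1\asymp L^{-1/2}$, and $x$ varies by $O(1/L)$ on
$\Omega$, so Lemma~\ref{jordan}(c) applies. By rotation we may assume
$\zeta_i>0$; let $\theta=\arg\zeta$. Write $w=w'+w''$, where $w'$ is
the component along the top right singular vector of $T_i$. On the
orthogonal complement of that vector $U$ is bounded. Hence
\eqref{rest} and Lemma~\ref{cond}(c) give, except with negligible
probability,
\[
\|T_iw''\|\le\kap L^{1/20},\qquad
\|T(\zeta)w''\|\le L^{-2/5}\quad(d\le L^{C_1});
\]
by the resolvent identity a net of unit mesh suffices for the second
bound. Up to a common phase, $v=a+O(\kap L^{1/20})$ and
$\sig_1w'=b+O(L^{-2/5})$.

If $|\theta|\le1/N$, positivity of the entries gives
$\Re a^*S^0(\zeta)a\ge c\kap$ and $\|S^0(\zeta)a\|\le C\kap$. Hence
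$|v^*Tv|\ge c\kap$ and $\|Tv\|\le C\kap$. If
$1/N\le|\theta|\le L^C/N$ we use
\[
(\zeta-\zeta_i)v^*Tv=1-\sum_l\pi_le^{-il\theta}+O(L^{-2/5}),\qquad
\|(\zeta-\zeta_i)Tv\|\le C .
\]
At most $CN(\eta+|\theta|)$ of the numbers $l\theta$, $l\le N$, lie
within $\eta$ of a multiple of $2\pi$, and $\pi_l\le C\log L/N$. Taking
$\eta=c/\log L$ we see that the first expression has real part at least
$c(\log L)^{-2}$. In both cases $\|Tv\|/|v^*Tv|\le C(\log L)^2$, and
\eqref{near} follows since $\|T\|\le CL^{-1/2}$.

For good choices we have $\varphi(S_j^{j-1})\sim\varphi(S_j^0)$ and
$\|S_j^k\|=o(\eps)$. Lemma~\ref{dual}(b) and \eqref{orth} give
$\Phi\sim\prod_j\eps(S_j^0)^{-1}$. Thus \eqref{weight} is
$(1+o(1))\prod\varrho(\zeta_j)$. The distance condition excludes a
vanishing proportion of the angles, so $\E W_k\to\lam^k$.

To bound $\E W_k'$ we use \eqref{last}, in which
$\Pi_{k-1}\le C\prod_{j<k}\varrho(\zeta_j)$. If $\zeta_k$ satisfies the
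distance condition, the Cauchy--Schwarz inequality bounds the
contribution by a negligible multiple of $\prod\varrho(\zeta_j)$. The
other $\zeta_k$ fill an area $O(\ell^2)$. For them
$\|S_k^{k-1}\|\le C\eps L^{-1/3}$, so $I(S_k^{k-1})\ge cL^{2/3}$ by
Lemma~\ref{cond}(a). By Lemma~\ref{cond}(b) they contribute at most
$L^C\ell^2e^{-cL^{2/3}}\to0$. This proves \eqref{claim}.

\emph{Step 4: conclusion.}
For $k=1$ the estimates above are pointwise in $\zeta_1$, and give the
mean density. By \eqref{claim}, $W$ is tight and
$W_k=W(W-1)\cdots(W-k+1)$ with probability tending to one. Moreover
$W_k\le W^k$, and $W_k(W-k)=W_{k+1}+W'_{k+1}$ has bounded mean, so
$W_k$ is uniformly integrable. Every limit law of $W$ therefore has
factorial moments $\lam^k$, and is Poisson.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii) for gaussian
entries]
By \eqref{deriv}, $\Lambda=rmP/(\del\eps)$. On $\cR$ this is
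$L^{O(1)}e^{-I}r/\del$, and $r/\del\sim(N+\del^{-2})^{1/2}$. To the
right of $\cR$ we have $\eps\ge1/N$, $rm/\del\le N^2$ and
$P\le e^{-I}\le N^{-6}$. Hence $r_N$ exists, and
\begin{equation}\label{IrN}
I(r_N)=\tfrac12\log(N+\del^{-2})+O(\log L).
\end{equation}
Since $\|A+G\|\le N^2$ with high probability, \eqref{one} shows that
with high probability no eigenvalue of $M$ has modulus to the right of
$\cR$.

On $\cR$, \eqref{deriv}, \eqref{conc} and Lemma~\ref{cond} give
$P'\sim-2\varphi m/\del\sim-I'P$. So the mean number of eigenvalues
with modulus in $dr$ is $(1+o(1))\,rm(\del\eps)^{-1}|P'|\,dr$. The
factors $rm/\eps$ and $I'$ have constant order on $\cR$, and vary
slowly in the sense of Lemma~\ref{edge}. It follows that the mean
number of eigenvalues with modulus in $\cR$ and above $r_N+y/I'(r_N)$
tends to $e^{-y}$. Apply Proposition~\ref{poisson} to the annulus
between $y$ and $y'$, and let $y'\to\infty$. This proves (i).

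In case (ii), $s\sig_1^2\asymp\eps\to0$ on $\cR$. Comparing
$\sum\log(1-u/h_j)$ with an integral, as in Lemma~\ref{edge}, we get
$I=I_0+o(1)$, where
\[
I_0(r)=\max_u\Big\{\frac u{\del^2}
+N\log\frac{1+r^2-u+\Delta}{2r^2}\Big\}.
\]
The maximum is at $\Delta=t$. Thus $I_0(R_0)=0$, and for
$r=R_0+\del_*y$
\[
I_0'(r)=\frac{2r^2-t-\sqrt{4r^2+t^2}}{r\del^2}
=\frac{2y}{\del_*}\big(1+O(y/\sqrt N)\big).
\]
Hence $I=y^2+o(1)$. In \eqref{Isum} we have $\max y_j\to0$, so
$s\eps\sim s^2\nu^2\sim2I$ and $\mu_1/\nu\to0$. The tilted law of $Y$
is then asymptotically normal. Since it is log-concave, its
standardized density converges too, and $P\sim e^{-I}/\sqrt{4\pi I}$.
Therefore
\[
\Lambda\sim\frac{R_0\,e^{-y^2}}{4\sqrt\pi\,\del_*y^2},
\]
and $y^2=\Gamma+o(1)$ at $r_N$. So (ii) is a special case of (i).
\end{proof}

\section{Very small perturbations}\label{small}

\subsection{The characteristic polynomial}

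Write
\[
f(z)=\det(z-M)=z^N-\del p(z)+q(z),\qquad
p(z)=\sum_{i\le j}X_{ji}z^{N-1+i-j},
\]
where $q=\sum_{d\ge2}q_d$ and $q_d$ is homogeneous of degree $d$ in
$X$. Put $n(r)^2=\E|p(r)|^2=\sum_{k<N}(k+1)r^{2k}$, so that
$\|S(r)\|_2=\del n(r)r^{-N}$.

As in \cite{BZ,BCG}, we use the orthogonality of the minors of $X$. For
$|z|=r$ it shows that the part of $f$ of degree $d$ has mean square
$r^{2N}d!\,e_d$, where $e_d$ is the elementary symmetric function of
the $\sig_j^2$. In particular
\begin{equation}\label{second}
\E|f(z)|^2=\int_0^\infty e^{-y}\prod_j(h_j+\del^2y)\,dy .
\end{equation}
Let $r<1$. Comparing $S(r)$ with the rank one matrix
$(\del r^{i-j-1})_{i,j}$ gives $\sum_{j\ge2}\sig_j^2\le t/(1-r^2)$.
Hence
\begin{equation}\label{qd}
\E|q_d(z)|^2\le d\,\del^2n(r)^2\Big(\frac t{1-r^2}\Big)^{d-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Label the entries from the bottom left corner, and let $g$ be the
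series in (iv). By \eqref{qd}, $p-q/\del\to g$ locally uniformly in the
open unit disc, in probability and so almost surely along subsequences.
Let $|g|$ attain its maximum on $|z|=\gamma$ at $z_*$. Rouch\'e's
theorem gives $\limsup\rho^N/\del\le|g(z_*)|$. If $g(z_*)\ne0$, choose
$z_N\to z_*$ with $z_N^N=\del g(z_*)$. Then
$f(z_Ne^{\omega/N})/\del\to g(z_*)(e^\omega-1)$ locally uniformly, and
Hurwitz's theorem gives the opposite inequality.
\end{proof}

\subsection{The equation $z^N=\del p(z)$}

Assume the hypotheses of (iii). Fix $y$ and put
\[
r=r_N+\frac y{2N\Gamma},\qquad n=n(r),\qquad u=\frac{r^N}{\del n},
\qquad h(\theta)=\frac{e^{-iN\theta}p(re^{i\theta})}n .
\]
We have $\Gamma\sim\log(N/D)\to\infty$ and
$|x|-\log(2|x|)=D-\frac12\log\Gamma+o(1)$. Thus $|x|\ge\frac32\log L$
and $n(1-r^2)=1+O(L^{-2})$. It follows that
$n\sim N/(2|x|)\asymp N/D$ and $u^2=\Gamma+y+o(1)\sim\log n$. Moreover
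\begin{equation}\label{mean}
N\erf(\sqrt2\,\pi nu/N)\,e^{-u^2}\to e^{-y}.
\end{equation}
Indeed $|x|\sim D$ if $D\ge L^{1/4}$, and otherwise this error function
and the one in $\Gamma$ both tend to $1$.

Let $\cE(u')$ be the event that the curve $h$ meets the half-line
$[u',\infty)$. The fast rotation of $h$ samples $|p|$ on a grid. The
next lemma is thus a version of the passage between discrete and
continuous gaussian extremes studied in \cite{Pi}.

\begin{lemma}\label{peaks}
If $X$ is gaussian and $\eta$ is a fixed real number, then
\[
\Pb[\cE(u+\eta/u)]\to1-\exp(-e^{-y-2\eta}).
\]
\end{lemma}

\begin{proof}
Of the level $u$ we use only \eqref{mean}, so we may take $\eta=0$. The
weights $(k+1)r^{2k}/n^2$, $k<N$, have mean $\mu\sim2n$ and variance
$\beta^2\sim2n^2$. The process
$\xi(\theta)=e^{i(N-\mu)\theta}h(\theta)$ is stationary and complex
gaussian, and $\xi(\theta)$ and $\xi'(\theta)/\beta$ are independent
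standard variables. By summation by parts its covariance satisfies
$|K^{(j)}(\theta)|\le C_jn^j/(1+n|\theta|)$ for $|\theta|\le\pi$. Also
$K(\tau/n)\to e^{-2i\tau}(1-i\tau)^{-2}$ locally uniformly, with all
derivatives.

Let $F=|\xi|^2$. Call $\theta$ a peak if $F'(\theta)=0$ and
$F(\theta)\ge u^2$. Call it regular if $|\xi(\theta)|\le u+1$ and the
function $\xi(\theta+\tau/n)-\xi(\theta)K(\tau/n)$ has $C^2$ norm at
most $u^{1/3}$ on $|\tau|\le u^3$. In this window about a regular peak
there is no other peak, and $F\ge u^2$ only for $\tau=o(1)$. For
$\tau=o(1)$ we have
\begin{equation}\label{parab}
F(\theta+\tau/n)=F(\theta)-(1+o(1))(\beta u\tau/n)^2,\qquad
(\arg h)'=-(1+o(1))N .
\end{equation}

Given $\xi=\xi(\theta)$, the variable $F'(\theta)$ is centred normal
with variance $2\beta^2|\xi|^2$. If also $F'(\theta)=0$ and
$|\xi|\ge u$, then $\E|F''(\theta)|\sim2\beta^2|\xi|^2$. By the
Kac--Rice formula \cite{AW} the peaks have intensity
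\[
(1+o(1))\,\pi^{-3/2}\beta|\xi|e^{-|\xi|^2}\,d^2\xi\,d\theta .
\]
Their mean number is $O(u)$, by \eqref{mean}. Under the same
conditioning, the function in the definition of regularity is a centred
gaussian process whose derivatives have bounded variances. So it
violates the bound with probability at most $Cu^3e^{-cu^{2/3}}$. Hence
the mean number of irregular peaks tends to $0$.

Let $Z_\alpha$ count the regular peaks with
$F\ge u^2+\alpha(\beta u/N)^2(\arg h)^2$, where $|\arg h|\le\pi$. If
all peaks are regular, \eqref{parab} shows that $Z_\alpha\ge1$ implies
$\cE(u)$ for fixed $\alpha>1$, and that $\cE(u)$ implies $Z_\alpha\ge1$
for fixed $\alpha<1$. Integrating the intensity,
\[
\E Z_\alpha\sim N\alpha^{-1/2}\erf(\alpha^{1/2}\pi\beta u/N)\,e^{-u^2}.
\]
Regular peaks are at least $u^3/n$ apart. At $k$ points so separated
the normalized $2$-jets of $\xi$ have correlations $O(u^{-3})$, while
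the prescribed values are $O(u)$. The $k$-point Kac--Rice intensity
therefore factorizes up to $1+o(1)$. When the distances exceed
$2u^3/n$, which excludes a vanishing proportion of configurations,
regularity has conditional probability $1-o(1)$. Thus the $k$th
factorial moment of $Z_\alpha$ is $(\E Z_\alpha)^k+o(1)$, and
$Z_\alpha$ is asymptotically Poisson. Now let $\alpha\to1$ and use
\eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii) when $X$ is gaussian or
$\del\le N^{-2}$]
First let $X$ be gaussian. With probability tending to one,
\begin{equation}\label{sup}
|p|\le Cnu,\qquad |q|=o(\del n/u)\qquad
\text{on } |z|\le r+(1-r)/4 .
\end{equation}
To see this, note that by subharmonicity the supremum of $|p|^k$ or
$|q|^k$ is at most $Cn$ times its mean on $|z|=(1+r)/2$. For $p$ take
$k=\log n$. For $q$ take $k=L$ and use the hypercontractive inequality
$(\E|q_d|^k)^{1/k}\le k^{d/2}(\E|q_d|^2)^{1/2}$ of
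\cite[Chapter 5]{Ja}. With \eqref{qd} it gives
$\sup|q|\le C\del nL\kap\le C\del n/L$.

Assume \eqref{sup} and fix $\eta>0$. On $|z|=r$ we have
$f/z^N=1-h/u+o(u^{-2})$. By Cauchy's estimates, wherever
$|h(\theta)|\ge u/2$ and for bounded complex $\omega$,
\begin{equation}\label{rot}
\del p(z)z^{-N}=u^{-1}h(\theta)e^{-\omega(1+o(1))},\qquad
z=re^{i\theta+\omega/N}.
\end{equation}
If $\cE(u-\eta/u)$ fails, \eqref{rot} shows that $h/u$ stays at
distance at least $c\eta u^{-2}$ from $[1,\infty)$. Then $f/z^N$ has
winding number zero, and $\rho<r$. If $h(\theta)\ge u+\eta/u$, put
$\omega_0=\log(h(\theta)/u)$. Comparing $f/z^N$ with
$1-e^{\omega_0-\omega}$ on $|\omega-\omega_0|=\min(1,\omega_0/2)$,
Rouch\'e's theorem gives $\rho>r$. Lemma~\ref{peaks} now proves (iii).

Next let $X$ be general and $\del\le N^{-2}$. The bound on $q$ in
\eqref{sup} follows by taking $k=2$. On either of the circles $|z|=r$
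and $|z|=r+(1-r)/4$ we have $|p'|\le n^4$ with high probability, by a
first moment bound. So $\max|p|/n$ is, up to $o(1/u)$, the maximum of
$n^C$ real linear forms $\phi_l$ in $X$. The largest coefficients of
the entries have cubes summing to at most
$Cn^{-3}\sum(k+1)e^{-ck/n}\le C/n$. Replace the maximum by
$u^{-4}\log\sum e^{u^4\phi_l}$, with error $O(u^{-2})$, and apply
Lindeberg's replacement as in \cite{Ch}. The mean of a fixed smooth
step function of $u(\max|p|/n-u)$ is then within $o(1)$ of its gaussian
value, and the same holds with the level $Cu$ in place of $u$. In
particular \eqref{sup} holds.

Finally, $u^2n^2/N^2\le CL/D^2\to0$. By \eqref{rot}, $h$ is positive at
some point within $C/N$ of the maximum of $|h|$, and there
$|h|^2\ge\max|h|^2-Cu^2n^2/N^2$. So for both entry distributions
$\cE(u')$ agrees with $\{\max|h|\ge u'\}$, up to a change $o(1/u)$ in
$u'$. Thus Lemma~\ref{peaks} holds for $X$, and the argument above
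applies.
\end{proof}

\section{General entries}\label{general}

It remains to transfer (i) and (iii) from $G$ to $X$ when
$\del\ge N^{-2}$. Fix $y$, and let $r$ be $r_N+y/I'(r_N)$ or
$r_N+y/(2N\Gamma)$ respectively. Put $\cS(z)=\del(z-M)^{-1}$. For a
function on the circle $|z|=r$, let $\|\cdot\|_*$ be the $\ell^{1000}$
norm of its values at $N^4$ equally spaced points. Put
\[
\Theta(X)=\sum_{i,j}\|\cS_{ij}\|_*^3 .
\]

\begin{lemma}\label{theta}
With probability tending to one, $\Theta(G)\le N^{-1/10}$.
\end{lemma}

\begin{proof}
Let $\del'=\max(\del,1/N)$, and let $\mathcal A$ be the annulus
$||z|-r|\le\del'N^{-1/100}$. In case (iii) we have
$\sig_1^{-2}\sim\|S\|_2^{-2}=u^2\sim L$, so $I(r)\sim L$ by
Lemma~\ref{cond}(a). In case (i) we have \eqref{IrN}. Also
$I'\le CL/\del'$ on $\cR$. So in both cases the radii of $\mathcal A$
lie in $\cR$, and $P\le N^{o(1)}\del'/r$ there.

Lemma~\ref{jordan}(b), \eqref{rest} and Lemma~\ref{cond}(c) give
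$\E_S\|Sv\|^2\le C\min(\kap,\sig_1)^2$. By \eqref{one}, the eigenvalues
of $M$ have mean density at most $CLP/\del'^2$ in $\mathcal A$. Hence
with high probability $\mathcal A$ contains none.

Fix $z\in\mathcal A$, and put $S=S(z)$ and $B=S^{-1}$. Let $g$ be an
independent standard gaussian vector, and let $(v,v_0)$ be a unit null
vector of the $N\times(N+1)$ matrix $(B-G,-g)$. Then
$|v_0|^{-2}=1+\|\cS g\|^2$. By the Kac--Rice formula and the case $k=1$
of the duality formula, the density of $(v,v_0)$ with respect to
$\omega$ is
\[
e^{-\|Bv\|^2}\int_0^\infty e^{-\tau}\det(BB^*-Bvv^*B^*+\tau)\,d\tau .
\]
The determinant equals
$\det(BB^*+\tau)(|v_0|^2+\tau v^*(B^*B+\tau)^{-1}v)$, so the integral
is at most $|\det B|^2(|v_0|^2/\eps+\sig_1^2/\eps^2)$. The projection
of $\omega$ to $v$ is $\pi^{-N}$ times Lebesgue measure on the unit
ball. Substituting $v=Sw$ and using Lemma~\ref{cond}(b), we obtain for
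$T\ge\sqrt s$
\[
\Pb[\|\cS g\|\ge T]\le C\,\Pb[1-T^{-2}\le Y\le1]\le C\varphi T^{-2}.
\]
By log-concavity, $\|\cS g\|\ge\|\cS\|_2$ with conditional probability
at least $1/e$. Let $s_0\le CL\sqrt N$ be the maximum of $s$ on
$\mathcal A$. Then $\E(\|\cS\|_2-\sqrt{s_0})_+\le C\sqrt{s_0}\,P$. When
$\mathcal A$ contains no eigenvalue, this positive part is subharmonic
there. The mean value inequality and Markov's inequality now give, with
high probability,
\begin{equation}\label{HS}
\sup_{|z|=r}\|\cS(z)\|_2\le N^{1/4+1/100+o(1)}\le N^{0.27}.
\end{equation}

For a fixed matrix $K$ and unit vector $\phi$,
\begin{equation}\label{iso}
\Pb\big[\|K\cS G\phi\|>L^2\|K\cS\|_2\big]\le Ce^{-L^2}.
\end{equation}
Indeed, let $\psi$ be a unit normal to $(B-G)(\phi^\perp)$. Both $\psi$
and $\cS(1-\psi\psi^*)$ depend only on the restriction of $G$ to
$\phi^\perp$, and so are independent of $G\phi$. Splitting $G\phi$
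along $\psi$ and $\psi^\perp$ proves \eqref{iso}.

The rows and columns of $S$ have norm at most $C\sqrt{L/N}$. This is
because $\|S\|_2\le1$ and, as $x\ge-2L$, at least $cN/L$ of them are
comparable with the largest. Apply \eqref{iso} to $\cS=S+\cS GS$, and
its transposed form to $\cS=S+SG\cS$. With \eqref{HS} we get, with high
probability and at all $N^4$ points,
\[
|\cS_{ij}-S_{ij}|\le CL^5N^{-1}(1+\|\cS\|_2)\le N^{-0.72}.
\]
Since $\sum|S_{ij}|^3\le C\sqrt{L/N}$, it follows that
$\Theta\le CN^{0.012}N^{-0.16}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\vartheta=N^{-1/10}$. Let $\chi$ be smooth with values in $[0,1]$,
equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Let $\mathcal F$ be
either of the events $\{\rho<r\}$ and $\{\rho>r\}$, and put
$\Psi=\chi(\Theta/\vartheta)1_{\mathcal F}$. If $\Theta\le1$ then no
eigenvalue lies within $\del/N$ of the $N^4$ points, so none lies on
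the circle. Thus $1_{\mathcal F}$ is locally constant where $\Theta<1$.

Fix all entries except the $(i,j)$ entry, and let $X^\xi$ be the matrix
with $\xi$ in that place. Then
\begin{equation}\label{rank1}
\cS^\xi_{kl}=\cS^0_{kl}
+\frac{\xi\,\cS^0_{ki}\cS^0_{jl}}{1-\xi\cS^0_{ji}}.
\end{equation}
Define $D_{ij}\ge0$ by
\[
D_{ij}^3=\|\cS_{ji}\|_*^3
+\vartheta^{-1}\sum_k\|\cS_{ki}\|_*^3\sum_l\|\cS_{jl}\|_*^3,
\quad\text{so that}\quad
\sum_{i,j}D_{ij}^3=\Theta+\Theta^2/\vartheta .
\]

Suppose that $\Theta(X^0)\le3\vartheta$, and put
$d=D_{ij}(X^0)\le C\vartheta^{1/3}$. The norm $\|\cdot\|_*$ is
submultiplicative and dominates the maximum norm. So for $|\xi|d\le c$
and $k\le3$, the $k$th derivative of \eqref{rank1} is
$O(\vartheta^{1/3}d^k)$ in the norm $(\sum\|\cdot\|_*^3)^{1/3}$. The
$k$th derivative of $\|\cdot\|_*^3$ is $O(\|\cdot\|_*^{3-k})$, the
third being understood as a Lipschitz bound. By H\"older's inequality
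the $k$th derivatives of $\Psi(X^\xi)$ are $O(d^k)$. Hence
$\Psi(X^\xi)$ differs from its quadratic Taylor polynomial at $0$ by at
most $C|\xi|^3d^3$. The same bound is trivial for $|\xi|d\ge c$. By
\eqref{mom}, the means of $\Psi(X^\xi)$ for the two laws of $\xi$
differ by at most $Cd^3$. Moreover, for $|\xi|\le2$, \eqref{rank1}
gives $\Theta(X^\xi)\le4\vartheta$ and $d\le2D_{ij}(X^\xi)$.

If $\Theta(X^0)>3\vartheta$ then $\Psi(X^\xi)=0$ for $|\xi|\le L$,
since otherwise expanding about $X^\xi$ would give
$\Theta(X^0)\le3\vartheta$. So the gaussian mean is at most $e^{-L^2}$,
while the other mean is non-negative.

We use the interpolation of Knowles and Yin \cite{KY}. Let each entry
of $X(\tau)$ independently have the law of $X_{11}$ with probability
$\tau$, and be gaussian otherwise. Then $\frac d{d\tau}\E\Psi(X(\tau))$
is the expected sum over $i,j$ of the differences just estimated. Each
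entry has modulus at most $2$ with probability at least $3/4$, so
\[
\frac d{d\tau}\E\Psi(X(\tau))\ge
-C\,\E\Big[1_{\Theta\le4\vartheta}\sum_{i,j}D_{ij}^3\Big]
-N^2e^{-L^2}\ge-C\vartheta .
\]
By Lemma~\ref{theta}, $\Pb_X[\mathcal F]\ge\Pb_G[\mathcal F]-o(1)$. As
this holds for both events, $\Pb_X[\rho<r]-\Pb_G[\rho<r]\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stab}]
If $\kap\le L^{-2}$ then $\rho<1$ with high probability, by (iii) and
(iv). If $\kap\ge L^{1/4}$ then $\rho>R_0$ with high probability, by
Lemma~\ref{edge}. In between, Lemma~\ref{edge} and \eqref{IrN} give
\begin{equation}\label{pseudo}
Nh_1(\rho)^{1/2}\sim\kap\sqrt L
\end{equation}
in probability. Finally $h_1$ increases with $r$, and
$Nh_1(1)^{1/2}\to\pi/2$.
\end{proof}

Formula \eqref{pseudo} says that in this range the spectrum reaches the
pseudospectral level $\del\sqrt{\log N}$, rather than the level
$\del\|X\|$.

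\section{Counting the inner eigenvalues}\label{inner}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $\cM(r)$ be the mean of $\log|f|$ on $|z|=r$. Jensen's formula
states that $\cM(r)=\sum_\lam\log\max(r,|\lam|)$, the sum being over
the eigenvalues. Hence
\begin{equation}\label{jensen}
\cN(r)\log(r'/r)\le\cM(r')-\cM(r)\quad(r<r'),\qquad
\cM(\rho)=N\log\rho .
\end{equation}
Put $\eta_0=(\log_+(1/\kap)+\kap\sqrt L+\kap^2)/N$, so that
$\eta_0\to0$ and $N\eta_0\to\infty$. With high probability
\begin{equation}\label{height}
|1-\rho|\le C\eta_0,\qquad
\log(\rho^N\eta_0/\del)=(1+o(1))B_N+O(\kap^2).
\end{equation}
For $\kap\le L^{-2}$ this follows from
$\rho^N/\del\asymp\sqrt\Gamma\,N/D$. For $\kap\ge L^{1/4}$ it follows
from Lemma~\ref{edge} and \eqref{IrN}. In between we use
\eqref{pseudo} and Lemma~\ref{jordan}. They show that $N\log\rho$ is
$(1+o(1))\kap\sqrt L$ if $\kap\sqrt L\to\infty$, and is
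$\log(\kap\sqrt L)+O(\log\log L)$ if $\kap\sqrt L$ is bounded.

\emph{The upper bound.} Let $\rho_j=1-2^j\eta_0$ for those $j\ge1$ for
which this is at least $1/2$, and let the next $\rho_j$ be $0$. Then
$n_j=n(\rho_j)\asymp2^{-j}/\eta_0$, $\rho_j^N\le\del n_j$ and
$t/(1-\rho_j^2)\le2^{-j}$. We claim that for each fixed $\eta>0$,
uniformly in $j$,
\begin{equation}\label{circ}
-(\tfrac12+\eta)\log j-O_P(1)\le\cM(\rho_j)-\log(\del n_j)
\le\eta\log j+O_P(1).
\end{equation}
On $|z|=\rho_j$ we have
$|f|\le\del n_j(2+|p|/n_j)(1+|q|/(\del n_j))$. By \eqref{qd} the
logarithm of the last factor has mean $O(2^{-j/2})$, which is summable.
The middle factor has bounded moments of every order, and by convexity
so has its geometric mean over the circle. A union bound over $j$ gives
the right half of \eqref{circ}.

For the left half, write $z-J$ in bases of singular vectors and take a
Schur complement. This gives
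\[
|f(z)|\asymp\del n_j\,|\det(1-S'G')|\,|g-g'|,
\]
by Lemma~\ref{jordan}(c), or directly if $z=0$. Here $G'$ is gaussian
of size $N-1$, $\|S'\|_2^2\le2^{-j}$, and $g$ is a standard gaussian
variable independent of $g'$. By subharmonicity
$\E\log|\det(1-S'G')|\ge0$, and by orthogonality of minors
$\E|\det(1-S'G')-1|^2\le C2^{-j}$. So the logarithm of this factor has
absolute mean $O(2^{-j/2})$. Also $\E|g-g'|^{-\alpha}\le C_\alpha$ for
$0<\alpha<2$. Convexity and a union bound complete the proof of
\eqref{circ}.

Fix a large $k$ and let $r=\rho e^{-\sig}$. If $r\ge\rho_{k+1}$ then
\eqref{jensen}--\eqref{circ} give
\[
\sig\cN(r)\le N\log\rho-\cM(\rho_{k+1})\le(1+o(1))B_N+O(\kap^2).
\]
If $\rho_{j+1}\le r<\rho_j$ with $j>k$, then
$\log(\rho_{j-k}/r)\ge(1-C2^{-k})\sig$, and so
\[
(1-C2^{-k})\,\sig\cN(r)\le\cM(\rho_{j-k})-\cM(\rho_{j+1})
\le(\tfrac12+2\eta)\log\log(1/\eta_0)+O_P(1).
\]
Now $\frac12\log\log(1/\eta_0)\le(1+o(1))B_N$ and $B_N\to\infty$.
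Letting $k\to\infty$ and $\eta\to0$ we obtain
$A_N\le(1+o(1))B_N+O(\kap^2)$.

\emph{The lower bound.} Define $r_*$ by $\|S(r_*)\|_2^2=1/2$. If
$N\log r_*\le1$, Lemma~\ref{jordan}(c) gives
$r_*^N\eta_0/\del\le C(1+\kap\sqrt L+\kap^2)$. Otherwise $\kap\ge c$
and $r_*^2\le1+2t$. In both cases \eqref{height} yields
\[
N\log(\rho/r_*)\ge(1-o(1))B_N-O(\kap^2).
\]
By \eqref{second}, $\E|f|^2\le2r_*^{2N}$ on $|z|=r_*$, so
$\sum_\lam\log_+(|\lam|/r_*)=O_P(1)$. Hence all but $o(N)$ eigenvalues
satisfy $N\log(|\lam|/r_*)\le\sqrt{B_N}$, and
$A_N\ge(1-o(1))B_N-O(\kap^2)$. This finishes the proof when
$\kap\le c\sqrt L$.

If $\kap\ge c\sqrt L$ then $B_N\le C\kap^2$, and we use the unit
circle. There, with $\tau=4\sinh^2(\omega/2)$,
\[
\prod_j(h_j+\tau)=\frac{\cosh(N+\frac12)\omega}{\cosh(\omega/2)}
\le e^{N\sqrt\tau}.
\]
So \eqref{second} gives $\E|f|^2\le C\kap e^{\kap^2/4}$, and
$\sum_\lam\log_+|\lam|\le(1+o(1))\kap^2/8$ with high probability. Thus
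at least $(\frac12-o(1))N$ eigenvalues have $\log|\lam|\le t/4$. Since
$\log\rho\ge\log R_0\sim t/2$, we conclude that $A_N\ge\kap^2/17$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J.-M. Aza\"\i s and M. Wschebor, \emph{Level Sets and
Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{Ba} A. Basak, Spectral properties of random perturbations of
non-normal Toeplitz matrices, arXiv:2509.13274.

\bibitem{BVZ} A. Basak, M. Vogel and O. Zeitouni, Localization of
eigenvectors of non-Hermitian banded noisy Toeplitz matrices,
arXiv:2103.17148.

\bibitem{BZ} A. Basak and O. Zeitouni, Outliers of random perturbations
of Toeplitz matrices with finite symbols, arXiv:1905.10244.

\bibitem{BCG} C. Bordenave, D. Chafa\"\i\ and D. Garc\'\i a-Zelada,
Convergence of the spectral radius of a random matrix through its
characteristic polynomial, Probab. Theory Related Fields 182 (2022).

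\bibitem{BCC} C. Bordenave, F. Chapon and M. Capitaine, Outliers of
perturbations of banded Toeplitz matrices, arXiv:2410.16439.

\bibitem{Ch} S. Chatterjee, A simple invariance theorem,
arXiv:math/0508213.

\bibitem{CEX} G. Cipolloni, L. Erd\H os and Y. Xu, Universality of
extremal eigenvalues of large random matrices, arXiv:2312.08325.

\bibitem{DH} E. B. Davies and M. Hager, Perturbations of Jordan
matrices, J. Approx. Theory 156 (2009); arXiv:math/0612158.

\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues
of a random matrix are real?, J. Amer. Math. Soc. 7 (1994).

\bibitem{Fy} Y. V. Fyodorov, Kac--Rice inspired approach to
non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{Gr} J. Grela, Diffusion method in random matrix theory,
arXiv:1506.05927.

\bibitem{GWZ} A. Guionnet, P. M. Wood and O. Zeitouni, Convergence of
the spectral measure of non-normal matrices, arXiv:1110.2471.

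\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge
University Press, 1997.

\bibitem{Kh} B. Khoruzhenko, Large-$N$ eigenvalue distribution of
randomly perturbed asymmetric matrices, arXiv:cond-mat/9606175.

\bibitem{KY} A. Knowles and J. Yin, Anisotropic local laws for random
matrices, Probab. Theory Related Fields 169 (2017).

\bibitem{LZ} D.-Z. Liu and L. Zhang, Phase transition of eigenvalues in
deformed Ginibre ensembles, arXiv:2204.13171.

\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave
functions and sampling algorithms, Random Structures Algorithms 30
(2007).

\bibitem{MO} A. Maltsev and M. Osman, Bulk universality for complex
non-Hermitian matrices with independent and identically distributed
entries, arXiv:2310.11429.

\bibitem{Pi} V. I. Piterbarg, Discrete and continuous time extremes of
Gaussian processes, Extremes 7 (2004).

\bibitem{Ri} B. Rider, A limit theorem at the edge of a non-Hermitian
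random matrix ensemble, J. Phys. A 36 (2003).

\bibitem{SV} J. Sj\"ostrand and M. Vogel, Interior eigenvalue density
of Jordan matrices with random perturbations, arXiv:1412.2230.

\bibitem{TE} L. N. Trefethen and M. Embree, \emph{Spectra and
Pseudospectra}, Princeton University Press, 2005.

\end{thebibliography}

\end{document}
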